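\documentclass[10pt]{amsart}
\usepackage{amssymb}
\newcommand{\qq}{{\mathbf q}}
\newcommand{\ii}{{\mathbf i}}
\newcommand{\ee}{{\mathbf e}}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\gr}{gr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\advance\oddsidemargin by-0.5in
\advance\evensidemargin by-0.5in
\advance\textwidth by 1in

\begin{document}

\title[Quantum Drinfeld Hecke and braided Cherednik algebras]
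{Classification of quantum Drinfeld Hecke algebras and braided Cherednik algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the quantum Drinfeld Hecke algebras which deform
$S_\qq(V)\rtimes\CC W$, for every matrix $\qq$ and every finite group $W$, by
computing Hochschild cohomology for non-diagonal actions. This gives all braided
Cherednik algebras, including a family missing from the classification of Bazlov
and Berenstein. We determine exactly which of these deformations become ordinary
ones after a cocycle twist and passage to matrices; every braided Cherednik
algebra does. All negative braided Cherednik algebras are shown to be isomorphic
to rational Cherednik algebras. As an application, we reduce the category $\cO$
to the ordinary case.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

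In 1986, Drinfeld \cite{D} described the flat deformations of
$S(V)\rtimes\CC W$, for a finite group $W\subset\GL(V)$, in which commutators of
vectors take values in $\CC W$; see also \cite{RS}. The rational Cherednik
algebras of \cite{EG} are among them. We solve the same problem for the
$\qq$-symmetric algebra
$$
S_\qq(V)=\CC\langle x_1,\dots,x_n\mid x_ix_j=q_{ij}x_jx_i\rangle,
\qquad q_{ij}q_{ji}=q_{ii}=1 .
$$
Throughout, $W\subset\GL(V)$ is a finite group acting on $S_\qq(V)$ by
automorphisms. A bilinear map $\kappa$ on $V\times V$ is \emph{$\qq$-skew} if
$\kappa(x_i,x_j)=-q_{ij}\kappa(x_j,x_i)$. For a $\qq$-skew map
$\kappa=\sum_g\kappa_g\,g$ with values in $\CC W$, put
$$
\cH_\kappa=T(V)\rtimes\CC W\,/\,\langle x_ix_j-q_{ij}x_jx_i-\kappa(x_i,x_j)\rangle .
$$
This is a \emph{quantum Drinfeld Hecke algebra} if the elements
$x_1^{a_1}\cdots x_n^{a_n}w$ form a basis.

The \emph{braided Cherednik algebras} of Bazlov and Berenstein \cite{BB} are
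examples built on the space $V\oplus V^*$. They have triangular decomposition
$S_\qq(V)\otimes\CC W\otimes S_\qq(V^*)$, the semidirect product relations, and
$y_jx_i-q_{ij}x_iy_j\in\CC W$, where $\{y_i\}$ is the dual basis. The main
theorem of that paper \cite[Theorem 4.8]{BB} assumes that the braided commutator
is non-degenerate and that $W$ is \emph{minimal}, i.e., generated by the elements
occurring in it. It asserts that the algebra is then a braided tensor product of
rational Cherednik algebras and of \emph{negative} algebras, for which
$q_{ij}=-1$ when $i\ne j$. Problems 1 and 2 of \cite{BB} ask for all flat
deformations of $S_\qq(V)\rtimes\CC W$ and for a description of the category
$\cO$.

Since then, Levandovskyy and Shepler \cite{LS} have found the equations on
$\kappa$ that express flatness, and Naidu and Witherspoon \cite{NW} have
interpreted them in Hochschild cohomology. The equations were solved for diagonal
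actions \cite{LS,NSW,NW}, for $n=2$ \cite{LS}, and for the infinite families of
complex and mystic reflection groups \cite{NW,SU}. Our first result solves them
for all $\qq$ and $W$.

As in \cite{BB}, define $\gamma_i\in\GL(V)$ by $\gamma_i(x_j)=q_{ij}x_j$, and let
$\Gamma$ be the Abelian group generated by the $\gamma_i$. Grade
$V=\bigoplus_{\gamma\in\Gamma}V_\gamma$ by giving $x_i$ the degree $\gamma_i$.
Any homogeneous basis may serve as $\{x_i\}$. Given $g\in W$, we can choose one
such that $g(x_i)\in\CC x_{\pi(i)}$ for a permutation $\pi$ (see
\ref{ss:aut}). For a cycle $C$ of $\pi$, fixed points included, put
$z_C=\prod_{i\in C}x_i\in S_\qq(V)$.

Let $F$ be a set of exactly $n-2$ cycles of $\pi$. Deleting from $\{1,\dots,n\}$
one element of each cycle in $F$ leaves a pair $\{i,j\}$, which we call
\emph{complementary} to $F$. We call $F$ \emph{admissible} if
$$
g(z_C)=\gamma_i\gamma_j(z_C)\qquad\text{for all }C\in F .
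$$
This condition does not depend on the complementary pair.

\begin{theorem}\label{th:all}
$(a)$ For each admissible $F$ there is a non-zero $\qq$-skew form $\omega_F$,
unique up to a scalar, which is supported on the pairs complementary to $F$ and
satisfies
\begin{equation}\label{eq:rec}
\omega_F(x_j,x_k)=\omega_F(g(x_k),x_j)\qquad
\text{whenever $j$, $k$, $\pi(k)$ are distinct.}
\end{equation}
These forms are linearly independent. Denote their span by $Z_g$.

$(b)$ $\cH_\kappa$ is a quantum Drinfeld Hecke algebra if and only if $\kappa$
is $W$-equivariant and $\kappa_g\in Z_g$ for all $g\in W$.
\end{theorem}

The free parameters are listed in Corollary~\ref{cor:param}. We deduce the
theorem from a computation of $\HH^*(S_\qq(V),S_\qq(V)g)$ in all degrees
(Theorem~\ref{th:HH}), which was done in \cite{NSW} for diagonal $g$.

Now consider braided Cherednik algebras, assuming neither minimality nor
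non-degeneracy. Let $\sigma_{ij}^{(\varepsilon)}$ send $x_i$ to $\varepsilon x_j$
and $x_j$ to $-\varepsilon^{-1}x_i$, and fix the other $x_k$. In the terminology
of \cite{KKZ}, a \emph{quasi-reflection} in $W$ is either a complex reflection
preserving every $V_\gamma$, or a \emph{mystic reflection}
$\sigma_{ij}^{(\varepsilon)}$ with $q_{ij}=-1$.

\begin{theorem}\label{th:cher}
The braided Cherednik algebras of $W$ are exactly the algebras with commutation
relation
\begin{equation}\label{eq:cher}
y_jx_i-q_{ij}x_iy_j=\langle\Theta x_i,y_j\rangle\,\gamma_i\gamma_j^{-1}
+\sum_s c_s\langle(1-s)x_i,y_j\rangle\,s .
\end{equation}
Here $s$ runs over the quasi-reflections in $W$, the function $c$ is conjugation
invariant, and $\Theta\in\End_W(V)$ satisfies $\langle\Theta x_i,y_j\rangle=0$
unless $\gamma_i\gamma_j^{-1}\in W$.
\end{theorem}

The terms $\gamma_i\gamma_j^{-1}\ne1$ are not accounted for in \cite{BB}, and
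they contradict the main theorem there as it is stated.

\begin{example}\label{ex:missing}
Let $g$ act on $\CC[X_1,X_2]$ by changing the sign of both variables. The
operators $x_1=X_1$, $x_2=X_2g$, $y_1=\partial_1$,
$y_2=g(\partial_1+\partial_2)$ anticommute with $g$ and satisfy
$$
x_1x_2=-x_2x_1,\quad y_1y_2=-y_2y_1,\quad [y_i,x_i]=1,\quad
y_1x_2+x_2y_1=0,\quad y_2x_1+x_1y_2=g .
$$
They generate a non-degenerate braided Cherednik algebra with minimal group
$\{\pm\id\}\subset\GL_2(\CC)$. This group contains no quasi-reflections, whereas
the group of every product in \cite[Theorem 4.8]{BB} is generated by them. The
gap lies in the proof of \cite[Proposition 3.3]{BB}, where $\Gamma$ is adjoined to
$W$. That step requires the braided commutator to be $\Gamma$-equivariant.
\end{example}

To describe the structure of these algebras, we compare them with the commutative
case. Let $\CC_\beta W'$ be a twisted group algebra of a finite group
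$W'\subset\GL(U)$. An \emph{ordinary Drinfeld Hecke algebra} is a flat deformation
of $S(U)\rtimes\CC_\beta W'$ in which only the relations $[u,u']=0$ are changed, to
$[u,u']\in\CC_\beta W'$; see \cite{Wi}. An \emph{ordinary Cherednik algebra} is
one built on $U\oplus U^*$ with $[U,U]=[U^*,U^*]=0$. When $\beta=1$ we call it a
\emph{rational Cherednik algebra} of $W'$. It is then given by \eqref{eq:cher}
with all $q_{ij}=1$, and $W'$ need not be generated by reflections.

The group $\Gamma$ has an alternating bicharacter $R$ with
$R(\gamma_i,\gamma_j)=q_{ij}$. Put $K=\Gamma\cap W$, and let
$K^\perp\subset\Gamma$ be its orthogonal complement. A \emph{filtered deformation}
of a graded algebra $B$ is a non-negatively filtered algebra $\cH$ together with
an isomorphism $\gr\cH\cong B$.

\begin{theorem}\label{th:morita}
Let all $q_{ij}$ be roots of unity, and define $r>0$ by
$r^2=[K^\perp:K\cap K^\perp]$.

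$(a)$ The number $r$ is an integer, and there is an isomorphism of graded algebras
$$
M_r\bigl(S_\qq(V)\rtimes\CC W\bigr)\cong S(U)\rtimes\CC_\beta W',
\qquad \dim U=n,\quad W'\subset\GL(U),\quad |W'|=r^2|W| .
$$

$(b)$ The map $\cH\mapsto M_r(\cH)$ is a bijection between the isomorphism classes
of filtered deformations of $S_\qq(V)\rtimes\CC W$ and those of
$S(U)\rtimes\CC_\beta W'$. It takes quantum Drinfeld Hecke algebras, and braided
Cherednik algebras, to ordinary ones.

$(c)$ One has $r=1$ if and only if $S_\qq(V)^W$ is commutative, and then one can
take $\beta=1$.
\end{theorem}

For general $\qq$ we also need twists. A \emph{cocycle twist} of $\cH_\kappa$ is
given by a group grading in which all $x_i$ and all $w\in W$ are homogeneous, and
a $2$-cocycle $\mu$ on the grading group. Its product is
$u*v=\mu(\deg u,\deg v)\,uv$. The following is our main structural theorem.

\begin{theorem}\label{th:main}
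$(a)$ For a quantum Drinfeld Hecke algebra $\cH_\kappa$, the following are
equivalent:
\begin{itemize}
\item[$(i)$] $q_{ij}$ is a root of unity whenever $\kappa(x_i,x_j)\ne0$;
\item[$(ii)$] for some cocycle twist $\cH'$ of $\cH_\kappa$ and some $r$, the
filtered algebra $M_r(\cH')$ is isomorphic to an ordinary Drinfeld Hecke algebra.
\end{itemize}

$(b)$ Every braided Cherednik algebra $\cH$ has a cocycle twist $\cH'$ such that
some $M_r(\cH')$ is an ordinary Cherednik algebra.

$(c)$ If $W$ is minimal, $\cH$ is itself isomorphic to a twist of a rational
Cherednik algebra of a group $W'\subset\GL(U)$ with $|W'|=|W|$. The twist is by a
bicharacter of $\ZZ^l$, the grading being given by a $W'$-stable decomposition
$U=U^1\oplus\dots\oplus U^l$.
\end{theorem}

No negative building blocks appear in $(c)$. We can say precisely what becomes of
them. Their groups, denoted $W_{\mathcal C,\mathcal C'}$ in \cite{BB}, are
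$$
W(m,p,n)=\{g\in G(m,1,n)\mid\det(g)^{m/p}=1\},\qquad
m\text{ even},\quad p\,|\,m,\quad n\ge2 .
$$
Let $t_i^{(\eta)}$ multiply $x_i$ by $\eta$ and fix the other variables.

\begin{theorem}\label{th:neg}
Let $q_{ij}=-1$ for all $i\ne j$. Every braided Cherednik algebra of $W(m,p,n)$ is
isomorphic to a rational Cherednik algebra of $G(m,p,n)$. Suppose that $\Theta$ is
a scalar, and that $c$ equals $c_1$ on all mystic reflections and $c_\eta$ on
$t_i^{(\eta)}$, $\eta\neq1$. Then the rational Cherednik algebra has the same
$\Theta$ and $c_\eta$, and has parameter $c_1$ on all non-diagonal reflections.
\end{theorem}

Bazlov, Berenstein, Jones-Healey and McGaw \cite{BBJM} proved that these two
algebras are twists of each other. Bazlov and Jones-Healey \cite{BJ} obtained an
isomorphism when $m/p$ is even. The case of odd $m/p$ includes the basic example
$B_n^+=W(2,2,n)$ of \cite{BB}, which thus gives the rational Cherednik algebra of
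type $D_n$.

Finally, let $\cO$ be the category of finitely generated modules in which each
vector is killed by a power of $V^*$. Invertibility of $\Theta$ plays the role of
the usual condition $t\ne0$ of \cite{EG,GGOR}.

\begin{theorem}\label{th:O}
If $\Theta$ is invertible, the category $\cO$ of a braided Cherednik algebra is
equivalent to the category $\cO$ of the ordinary Cherednik algebra constructed in
Theorem~\ref{th:main}$(b)$ or $(c)$. The equivalence multiplies dimensions by $r$,
where $r=1$ in case $(c)$.
\end{theorem}

Two questions remain open when some $q_{ij}$ is not a root of unity. The first
concerns deformations whose relations also have linear terms. These include all
enveloping algebras, so one can hope only for a reduction such as
Theorem~\ref{th:morita}$(b)$; for general $\qq$ we treat them only to first order,
through Theorem~\ref{th:HH}. The second is to describe $\cO$ when $\Theta$ is
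singular.

\section{Hochschild cohomology of $\qq$-symmetric algebras}

In this section $A=S_\qq(V)$. We show that each homogeneous part of the complex
computing $\HH^*(A,Ag)$ also occurs for a commutative polynomial algebra.

\subsection{Automorphisms}\label{ss:aut}

For $a\in\ZZ^n$ write $\gamma^a=\prod\gamma_i^{a_i}$ and
$x^a=x_1^{a_1}\cdots x_n^{a_n}$; the latter lies in the quantum torus
$\cT=A[x_1^{-1},\dots,x_n^{-1}]$. The number
$R(\gamma^a,\gamma^b)=\prod q_{ij}^{a_ib_j}$ is the eigenvalue of $\gamma^a$ on
$x^b$. Hence $R$ is a well-defined non-degenerate alternating bicharacter,
$\gamma$ acts on $V_\delta$ by $R(\gamma,\delta)$, and the relations of $A$ read
$xv=\gamma(v)x$ for $x\in V_\gamma$, $v\in V$. The next lemma is known (see
\cite{KKZ,SU}); we include a proof.

\begin{lemma}\label{lem:aut}
If $g\in\GL(V)$ extends to an automorphism of $A$, then $g$ normalises $\Gamma$,
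preserves $R$, and satisfies $g(V_\gamma)=V_{g\gamma g^{-1}}$.
\end{lemma}
\begin{proof}
Put $x=g(x_j)$ and $\phi=g\gamma_jg^{-1}$, so that $xv=\phi(v)x$ for all $v\in V$.
It is enough to show that $\phi=\gamma_i$ whenever $x_i$ occurs in $x$. This is
clear if $x\in\CC x_i$. Otherwise $x\notin x_kA$ for every $k$. Since
$\phi(x_k)x=x_k\gamma_k^{-1}(x)$ and $A/x_kA$ is a domain, we get
$\phi(x_k)=\lambda x_k$ for a scalar $\lambda$. Then
$\gamma_k^{-1}(x)=\lambda x$, so $\lambda=q_{ik}$.
\end{proof}

Thus $g\in W$ permutes the non-zero spaces $V_\gamma$. For each orbit, of length
$t$ say, take an eigenbasis of $g^t$ in one member, together with its images under
$g,\dots,g^{t-1}$. We obtain a homogeneous basis in which $g$ is monomial, and in
which the indices in a cycle of $\pi$ have distinct degrees. We call such a basis
\emph{adapted} to $g$.

\subsection{The Koszul complex}

Let $g$ be monomial in a homogeneous basis, with permutation $\pi$. By
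\cite{Wa} (see \cite[Section 3]{NW}), $\HH^*(A,Ag)$ is the cohomology of the
following complex. A $k$-cochain is a family $\psi_I\in Ag$ indexed by the
$k$-element subsets $I$ of $\{1,\dots,n\}$, and
$$
(\partial\psi)_I=\sum_{i\in I}\pm\Bigl(\prod_{s\in I,\,s<i}q_{si}\cdot
x_i\,\psi_{I\setminus i}-\prod_{s\in I,\,s>i}q_{is}\cdot
\psi_{I\setminus i}\,x_i\Bigr),
$$
with alternating signs. Let $x_I$ be the ordered product of the $x_i$, $i\in I$,
and substitute $\psi_I=x_I\phi_I$ with $\phi_I\in x_I^{-1}Ag\subset\cT g$. The
differential becomes
\begin{equation}\label{eq:koszul}
(\partial\phi)_I=\sum_{i\in I}\pm(1-\alpha_i)\phi_{I\setminus i},
\qquad \alpha_i(u)=x_i^{-1}ux_i .
\end{equation}
The operators $\alpha_i$ on $\cT g$ commute, and $\alpha_i(x^ag)$ is a non-zero
multiple of $x^{a-e_i+e_{\pi(i)}}g$. So the complex is graded if $x^ag\in\cT g$ is
given the \emph{multidegree} $d=(d_C)$, where $d_C=\sum_{i\in C}a_i$ and $C$ runs
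over the cycles of $\pi$.

The group generated by the $\alpha_i$ permutes the lines $\CC x^ag$ of a given
multidegree $d$ transitively. Therefore $\prod_{i\in C}\alpha_i$, which is
conjugation by $z_C$, acts on all these lines by the same scalar $\chi_C(d)$.
Explicitly,
$$
\gamma^ag(z_C)=\chi_C(d)\,z_C\qquad\text{for any $a$ of multidegree $d$.}
$$

\begin{theorem}\label{th:HH}
One has $\sum_k t^k\dim\HH^k(A,Ag)_d=\prod_CP_C(t)$, where
$$
P_C(t)=\begin{cases}
t^{|C|}&\text{if } d_C=-|C|,\\
t^{|C|-1}+t^{|C|}&\text{if } d_C>-|C|\text{ and }\chi_C(d)=1,\\
0&\text{otherwise.}
\end{cases}
$$
\end{theorem}
\begin{proof}
Fix $d$, write $\chi_C=\chi_C(d)$, and choose $a$ of multidegree $d$. Let $g'$ be
a monomial automorphism of the \emph{commutative} algebra $S(V)$, with the same
permutation $\pi$ and with $g'(z_C)=\chi_Cz_C$ for all $C$. Mark the objects
attached to $S(V)$ and $g'$ by a prime.

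For $b,\tilde b\in\ZZ^n$, the vectors $\alpha^b(x^ag)$ and
$\alpha^{\tilde b}(x^ag)$ lie on the same monomial line exactly when $b-\tilde b$
takes a constant value $b_C$ on each cycle $C$. Their ratio is then
$\prod_C\chi_C^{b_C}$. The same holds for $g'$. Hence
$\alpha^b(x^ag)\mapsto\alpha'^{\,b}(x^ag')$ defines a linear isomorphism
$(\cT g)_d\to(\cT'g')_d$. It intertwines $\alpha_i$ with $\alpha'_i$ and preserves
the exponents of monomials. By \eqref{eq:koszul}, it identifies the parts of
multidegree $d$ of the two complexes.

The complex for $g'$ is $S(V)\otimes\bigwedge V^*$, and its differential is
multiplication by $\sum_i(x_i-g'(x_i))\otimes y_i$. It is a tensor product over
the cycles, and $d_C$ is the polynomial degree minus the exterior degree in the
factor $C$. Diagonalise $g'$ on the span of $\{x_i\mid i\in C\}$. The eigenvalues
are the $|C|$ distinct roots of $\lambda^{|C|}=\chi_C$, and each contributes a
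tensor factor
$$
\CC[x]\xrightarrow{\ (1-\lambda)x\otimes y\ }\CC[x]\otimes y .
$$
Its cohomology is $\CC y$ if $\lambda\ne1$, and is $\CC[x]\oplus\CC[x]y$ if
$\lambda=1$. The K\"unneth formula gives the result.
\end{proof}

Since $\HH^*(A\rtimes\CC W)=\bigl(\bigoplus_g\HH^*(A,Ag)\bigr)^W$, the theorem
governs all infinitesimal deformations of $A\rtimes\CC W$. The principle that a
cycle behaves like a single variable is familiar for tensor powers of an algebra;
see \cite{EO}.

\section{Classification of quantum Drinfeld Hecke algebras}

We now extract the deformations $\cH_\kappa$ from Theorem~\ref{th:HH}, and then
specialise to $V\oplus V^*$.

\subsection{The forms $\omega_F$}

We use the criterion of \cite[Theorem 7.6]{LS}, in the form given in
\cite[Section 4]{NW}. (That form requires $W$ to act on the $\qq$-exterior
algebra, which it does by Lemma~\ref{lem:aut}.) The algebra $\cH_\kappa$ is a
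quantum Drinfeld Hecke algebra if and only if
$\kappa(w(v),w(v'))=w\kappa(v,v')w^{-1}$ for all $w\in W$, and each
$\omega=\kappa_g$ satisfies
\begin{equation}\label{eq:jacobi}
\omega_{jk}\bigl(x_i-q_{ij}q_{ik}\,g(x_i)\bigr)
-\omega_{ik}\bigl(q_{ij}x_j-q_{jk}\,g(x_j)\bigr)
+\omega_{ij}\bigl(q_{ik}q_{jk}x_k-g(x_k)\bigr)=0
\end{equation}
for all distinct $i,j,k$, where $\omega_{ij}=\omega(x_i,x_j)$. Permuting $i,j,k$
only rescales \eqref{eq:jacobi}, and the condition is independent of the
homogeneous basis.

\begin{proof}[Proof of Theorem~\ref{th:all}]
Equation \eqref{eq:jacobi} says that $\psi_{\{i,j\}}=\omega_{ij}g$, $i<j$, is a
cocycle. The cochains of this form are the $2$-cochains with $\sum_Cd_C=-2$, and
there are no $1$-cochains of that degree. So the solution space of
\eqref{eq:jacobi} is the direct sum of the spaces $\HH^2(A,Ag)_d$ with
$\sum_Cd_C=-2$.

If $t^k$ occurs in $P_C(t)$, then $k+d_C\ge0$. Equality holds only for $k=|C|$,
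$d_C=-|C|$, or for $k=|C|-1$, $d_C=1-|C|$, $\chi_C(d)=1$. We need equality for
every cycle. Let $F$ be the set of cycles of the second kind. Then
$\sum_Cd_C=|F|-n$, so $|F|=n-2$. The exponent $a=-e_i-e_j$ has multidegree $d$
exactly when $\{i,j\}$ is complementary to $F$. Hence the conditions
$\chi_C(d)=1$, $C\in F$, mean that $F$ is admissible. We conclude that the
solution space is a direct sum of lines $\CC\omega_F$, one for each admissible
$F$, where $\omega_F$ is supported on the pairs complementary to $F$.

Taking $i=\pi(k)$ in \eqref{eq:jacobi} and extracting the coefficient of $x_i$
gives \eqref{eq:rec}. Deleting $k$ instead of $\pi(k)$ from a cycle of $F$ turns
the complementary pair $\{j,k\}$ into $\{j,\pi(k)\}$, and such moves connect all
the complementary pairs. So \eqref{eq:rec} determines $\omega_F$ up to a scalar.
\end{proof}

The proof shows that $\omega_F$ is non-zero on every complementary pair, and that
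different $\omega_F$ have disjoint supports. Since $\pi$ must have at least $n-2$
cycles, there are five types:
$$
\begin{array}{c|c|c|c}
\text{type}&\pi&\text{cycles not in }F&\text{complementary pairs}\\ \hline
1&1&\{i\},\{j\}&\{i,j\}\\
2&(ij)&\{i,j\}&\{i,j\}\\
3&(ik)&\{j\}&\{i,j\},\{k,j\}\\
4&(ik)(jl)&\text{none}&\{i,j\},\{k,j\},\{i,l\},\{k,l\}\\
5&(ijk)&\text{none}&\{i,j\},\{j,k\},\{k,i\}
\end{array}
$$
These cycle types already occur in the computations for reflection groups in
\cite{NW,SU}.

\begin{example}\label{ex:3cycle}
Let $n=3$, $q_{12}=q_{23}=q_{31}=q$, and let $W$ be generated by
$g\colon x_1\mapsto x_2\mapsto x_3\mapsto x_1$. Type 5 gives the relations
$x_ix_{i+1}-qx_{i+1}x_i=g$, $i\in\ZZ/3$, for any $q$. Condition $(i)$ of
Theorem~\ref{th:main}$(a)$ fails here unless $q$ is a root of unity.
\end{example}

\subsection{The space of parameters}

For $g\in W$, let $\Gamma_g$ be the quotient of $\Gamma$ by all
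$g\gamma g^{-1}\gamma^{-1}$. For $\delta\in\Gamma_g$, let $Z_{g,\delta}$ be the
space of $g$-invariant forms in $Z_g$ supported on the pairs $\{i,j\}$ such that
$\gamma_i\gamma_j$ maps to $\delta$. The group $W$ permutes these spaces. Call
$(g,\delta)$ \emph{trivial} if $g\in\Gamma$ and $\delta=g$.

\begin{corollary}\label{cor:param}
If $(g,\delta)$ is non-trivial, then $\dim Z_{g,\delta}\le1$. The quantum Drinfeld
Hecke algebras of $W$ are given by
$$
\kappa(x_i,x_j)=\omega_0(x_i,x_j)\,\gamma_i\gamma_j
+\sum_{(g,\delta)\ \mathrm{non\text{-}trivial}}\omega_{g,\delta}(x_i,x_j)\,g .
$$
Here $\omega_0$ is any $W$-invariant $\qq$-skew form supported on the pairs with
$\gamma_i\gamma_j\in W$. The $\omega_{g,\delta}\in Z_{g,\delta}$ form a
$W$-equivariant family, which has one free parameter for each $W$-orbit of lines
$Z_{g,\delta}$ on which the stabiliser of $(g,\delta)$ acts trivially.
\end{corollary}
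\begin{proof}
All pairs complementary to $F$ give the same $\delta$, and $g$ rescales
$\omega_F$. So the space of $g$-invariants in $Z_g$ is
$\bigoplus_\delta Z_{g,\delta}$, and each summand is spanned by some of the
$\omega_F$. Each such $F$ lies in the set $E$ of cycles $C$ with
$g(z_C)=\delta(z_C)$.

We have $|E|=n$ exactly when $(g,\delta)$ is trivial. In that case every form
supported on the pairs with $\gamma_i\gamma_j=g$ lies in $Z_{g,\delta}$. If
$|E|\le n-2$, there is at most one $F$. If $|E|=n-1$, then $F$ has type 1, 2 or 3,
and we claim that $\omega_F$ is not $g$-invariant. In type 1, $\delta$ fixes
$x_i\otimes x_j$, while $\delta^{-1}g$ fixes exactly one of $x_i,x_j$. In type 2,
$g(x_ix_j)=x_ix_j$, which gives $g(\omega_F)=-\omega_F$. In type 3,
$g(x_j)=q_{kj}x_j$, and \eqref{eq:rec} gives
$\omega_F(g(x_k),g(x_j))=q_{kj}\omega_F(x_j,x_k)=-\omega_F(x_k,x_j)$. Now apply
Theorem~\ref{th:all}$(b)$.
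\end{proof}

\subsection{Braided Cherednik algebras}

Give $y_i$ the degree $\gamma_i^{-1}$. The bicharacter $R$ then defines a matrix
of parameters on $V\oplus V^*$, with the same group $\Gamma$. By
Lemma~\ref{lem:aut}, $W$ acts on the corresponding symmetric algebra. Braided
Cherednik algebras are precisely its quantum Drinfeld Hecke algebras for which
$\kappa$ vanishes on $V\times V$ and on $V^*\times V^*$.

\begin{proof}[Proof of Theorem~\ref{th:cher}]
Formula \eqref{eq:cher} does not depend on the homogeneous basis. Fix $g\in W$ and
an adapted basis of $V$. By Theorem~\ref{th:all}, $\kappa_g$ may be any
combination of those $\omega_F$ whose complementary pairs have the form
$\{x_i,y_j\}$. The permutation induced by $g$ on the basis of $V\oplus V^*$
consists of two copies of $\pi$, and it must have at least $2n-2$ cycles. So
$\kappa_g=0$ unless $\pi$ is the identity or a transposition.

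\emph{Case 1: $\pi=1$.} The pair $\{x_i,y_j\}$ is allowed exactly when the
diagonal matrix $g\gamma_i^{-1}\gamma_j$ fixes $x_k$ for $k\ne i$ and $y_k$ for
$k\ne j$. This means that either $g=\gamma_i\gamma_j^{-1}$, or $i=j$ and $g$ is a
reflection with root $x_i$. In the latter case the form is proportional to
$\omega(y,x)=\langle(1-g)x,y\rangle$.

\emph{Case 2: $\pi=(ij)$.} As $g$ preserves $R$, we have $q_{ij}=q_{ji}$, and
$q_{ik}=q_{jk}$ for $k\ne i,j$. As the basis is adapted, $\gamma_i\ne\gamma_j$, so
$q_{ij}=-1$. The set $F$ consists of all cycles, and $\{x_i,y_i\}$ is a
complementary pair whose degrees have product $1$. So $F$ is admissible exactly
when $g$ fixes $x_ix_j$, $y_iy_j$ and the remaining basis vectors, that is, when
$g=\sigma_{ij}^{(\varepsilon)}$.

Extend $\omega(y,x)=\langle(1-g)x,y\rangle$ to a skew form in the above sense. On
the planes spanned by $x_i,x_j$ and by $y_i,y_j$ we have $g^2=-1$ and
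$\omega(x,y)=-\langle(1+g)x,y\rangle$. It follows that
$\omega(g(x),y)=\omega(y,x)$ and $\omega(g(y),x)=\omega(x,y)$. This is
\eqref{eq:rec}, so $\omega$ is a multiple of $\omega_F$.

Thus all $\kappa_g$ lie in $Z_g$ if and only if $\kappa$ has the form
\eqref{eq:cher}, with $\Theta$ and $c$ not yet required to be invariant. The pair
$(\Theta,c)$ is determined by $\kappa$. Indeed, if a quasi-reflection $g$ lies in
$\Gamma$, then $c$ contributes to $\kappa_g(y_j,x_i)$ only for
$\gamma_i=\gamma_j$, and $\Theta$ only for $\gamma_i\ne\gamma_j$. The map
$(\Theta,c)\mapsto\kappa$ commutes with $W$, so $\kappa$ is equivariant if and
only if $\Theta$ and $c$ are invariant.
\end{proof}

\section{Reduction to the commutative case at roots of unity}

In this section we prove Theorem~\ref{th:morita}. Now $\Gamma$ is finite, and we
put $B=S_\qq(V)\rtimes\CC W$. The first step cancels the $q_{ij}$ against a
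twisted group algebra. This idea goes back to Scheunert \cite{Sc}, and is used
with a Clifford algebra by Khongsap and Wang \cite{KW}. The second step is
Clifford theory.

\subsection{Commuting generators}

Twisted group algebras of a finite Abelian group over $\CC$ are classified, as
graded algebras, by their alternating commutator bicharacters. Let
$D=\bigoplus_{\gamma\in\Gamma}\CC\xi_\gamma$ be the one with
$\xi_\gamma\xi_\delta=R(\gamma,\delta)^{-1}\xi_\delta\xi_\gamma$. It is
semisimple, and its centre is $\CC$ because $R$ is non-degenerate. So $D$ is a
matrix algebra. Consider the group
$$
G=\{w\otimes u\mid w\in W,\ u\in D^\times,\
u\xi_\gamma u^{-1}\in\CC\xi_{w\gamma w^{-1}}\text{ for all }\gamma\}
\subset(\CC W\otimes D)^\times .
$$
Each $w\in W$ preserves $R$, so its action on $\Gamma$ lifts to an automorphism of
$D$, which is inner. Thus some $w\otimes u$ lies in $G$. An automorphism of $D$
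which preserves each line $\CC\xi_\gamma$ is given by a character of $\Gamma$,
hence is conjugation by some $\xi_\delta$. So the elements of $G$ over $w$ are the
non-zero multiples of the $w\otimes u\xi_\delta$. Consequently, $\CC W\otimes D$ is
the direct sum of the lines spanned by elements of $G$.

The group $G$ acts by conjugation on
$\widetilde V=\bigoplus_\gamma V_\gamma\otimes\xi_\gamma$. For $x\in V_\gamma$ and
$x'\in V_\delta$ we have
\begin{equation}\label{eq:comm}
[x\otimes\xi_\gamma,\ x'\otimes\xi_\delta]
=\bigl(xx'-R(\gamma,\delta)x'x\bigr)\otimes\xi_\gamma\xi_\delta ,
\end{equation}
which vanishes in $B\otimes D$. A monomial in the $x_i\otimes\xi_{\gamma_i}$ is
$x^a$ times a unit of $D$. Therefore multiplication gives
\begin{equation}\label{eq:fact}
B\otimes D=S(\widetilde V)\otimes(\CC W\otimes D).
\end{equation}

\subsection{Passing to a faithful action}

Let $N$ be the kernel of the action of $G$ on $\widetilde V$, and let $E$ be its
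linear span. If $w\otimes u\in N$, then $w$ preserves every $V_\gamma$, so
$u\in\CC\xi_\delta$ for some $\delta$. The element $w\otimes\xi_\delta$ acts on
$\widetilde V\cong V$ as $w\delta^{-1}$. Hence $E$ has the basis
$\{\delta\otimes\xi_\delta\mid\delta\in K\}$. It is a semisimple algebra. Fix a
primitive idempotent $\ee\in E$.

\begin{lemma}\label{lem:idem}
The number $r$ is an integer, and $\ee$ is conjugate in $\CC W\otimes D$ to
$1\otimes\ee'$, where $\ee'\in D$ is an idempotent of rank $r$.
\end{lemma}
\begin{proof}
Put $K_0=K\cap K^\perp$. The centre of $E$ is spanned by the
$\delta\otimes\xi_\delta$ with $\delta\in K_0$. The only elements of this centre
which commute with all $1\otimes\xi_\gamma$ are scalars. So conjugation by the
$1\otimes\xi_\gamma$ permutes the $|K_0|$ simple factors of $E$ transitively.

It follows that $1$ is a sum of $s$ orthogonal idempotents conjugate to $\ee$,
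where $s=|K_0|\sqrt{|K|/|K_0|}$. Thus $\ee$ has rank $(\dim M)/s$ on every
finite-dimensional $\CC W\otimes D$-module $M$. Since
$\dim D=|K||K^\perp|=(rs)^2$, the simple $D$-module has dimension $rs$. Letting
$W$ act trivially on it shows that $r$ is an integer. The idempotents $\ee$ and
$1\otimes\ee'$ have equal ranks on all simple modules of the semisimple algebra
$\CC W\otimes D$, so they are conjugate.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:morita}]
$(a)$ The idempotent $\ee$ commutes with $\widetilde V$. Put $U=\widetilde V\ee$.
By Lemma~\ref{lem:idem} and \eqref{eq:fact},
$$
M_r(B)\cong\ee(B\otimes D)\ee=S(U)\otimes\bigoplus_{Ng\in G/N}\ee Eg\ee .
$$
We have $\ee Eg\ee=\ee E(g\ee g^{-1})g$, and $g\ee g^{-1}$ is a primitive
idempotent of $E$. So this space is zero unless $g$ stabilises the simple factor
of $E$ containing $\ee$. Let $W'\subset G/N\subset\GL(U)$ be the stabiliser. Its
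index is $|K_0|$, so $|W'|=|W||\Gamma|/(|K||K_0|)=r^2|W|$.

For $Ng\in W'$, choose $v\in E^\times$ such that $vg$ commutes with $\ee$. Then
$\ee Eg\ee$ is the line spanned by $\ee vg$. This element is invertible in
$\ee(B\otimes D)\ee$ and acts on $U$ by conjugation as $g$ does. These lines form
a twisted group algebra $\CC_\beta W'$, as required.

$(b)$ A filtered deformation of $M_r(B)$ contains $M_r(\CC)$ in degree $0$. It is
therefore $M_r(\cH)$, where $\cH$ is the centraliser of $M_r(\CC)$ and is a
filtered deformation of $B$. This gives the bijection.

If $\cH=\cH_\kappa$, carry out the above construction in $\cH\otimes D$. The only
change is that \eqref{eq:comm} equals $\kappa(x,x')\otimes\xi_\gamma\xi_\delta$,
so that $[U,U]\subset\CC_\beta W'$. For a braided Cherednik algebra we use
$V\oplus V^*$, which has the same $\Gamma$, $K$ and $r$ as $V$. The spaces
$\bigoplus V_\gamma\otimes\xi_\gamma$ and
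$\bigoplus(V_\gamma)^*\otimes\xi_\gamma^{-1}$ are dual $G$-modules, and each
consists of commuting elements. So we obtain an ordinary Cherednik algebra.

$(c)$ Let $\epsilon\in\CC W$ be the symmetriser and $e_{11}$ a matrix unit. The
algebra $S_\qq(V)^W\cong\epsilon B\epsilon$ is the corner of $M_r(B)$ at the
idempotent $\epsilon e_{11}$. A point of $U^*$ with trivial stabiliser in $W'$
induces a simple $S(U)\rtimes\CC_\beta W'$-module. Its restriction to
$\CC_\beta W'\cong M_r(\CC W)$ is the regular module, on which $\epsilon e_{11}$
has rank $r$. So $S_\qq(V)^W$ has a simple module of dimension $r$, and
commutativity forces $r=1$.

Conversely, if $r=1$, the augmentation of $\CC W$ is a character of
$\CC_\beta W'$. Rescale the basis of $\CC_\beta W'$ so that this character equals
$1$ on it. Then $\beta=1$, the element $\epsilon$ is the symmetriser of $W'$, and
$S_\qq(V)^W\cong S(U)^{W'}$.
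\end{proof}

\begin{remark}\label{rem:grading}
Suppose that $V=V^1\oplus\dots\oplus V^l$, where the summands are $W$-stable and
$\Gamma$-graded. Then $\widetilde V$ decomposes accordingly into $G$-stable
subspaces, and $U$ into $W'$-stable subspaces. All the conjugations used above are
by elements of $\CC W\otimes D$, so the isomorphisms respect the resulting
$\ZZ^l$-gradings.
\end{remark}

\section{The main structural theorem}

We now remove the part of $\qq$ of infinite order by a twist. Theorem~\ref{th:all}
supplies the grading that this requires.

\subsection{Twists by bicharacters}\label{ss:twist}

Let $W$ act on a lattice $L$, with image $\overline W$ in $\mathrm{Aut}(L)$.
Suppose that a quantum Drinfeld Hecke algebra $\cH=\cH_\kappa$ is graded by
$L\rtimes\overline W$, with $\deg x_i=\ell_i\in L$ and $\deg w=\overline w$. A
$W$-invariant bicharacter $f$ of $L$ defines the $2$-cocycle
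$$
\mu\bigl((a,\overline w),(b,\overline w')\bigr)=f(a,\overline wb).
$$
Denote the twist by $\cH^f$. Products with elements of $W$ are unchanged, and
$$
x_i*x_j-q^f_{ij}\,x_j*x_i=f(\ell_i,\ell_j)\,\kappa(x_i,x_j),
\qquad q^f_{ij}=q_{ij}\,f(\ell_i,\ell_j)/f(\ell_j,\ell_i).
$$
So $\cH^f$ is a quantum Drinfeld Hecke algebra of $W$ for the matrix $\qq^f$. If
$\cH$ is a braided Cherednik algebra and $\deg y_i=-\ell_i$, then $\cH^f$ is again
a braided Cherednik algebra.

\begin{proof}[Proof of Theorem~\ref{th:main}$(a)$]
Assume $(i)$. Let $L$ be the quotient of $\Gamma$ by its torsion subgroup, and let
$\ell_i$ be the class of $\gamma_i$. To obtain a grading as above, we must show
that $\kappa_g(x_i,x_j)\ne0$ implies $\ell_i+\ell_j=0$ and $\overline g=1$.
Condition $(i)$ is independent of the homogeneous basis, so we take a basis
adapted to $g$.

Let $\omega_F$ occur in $\kappa_g$, and let $\{i,j\}$ be any pair complementary to
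$F$. Then $\kappa_g(x_i,x_j)\ne0$, so by $(i)$ the element $\gamma_i\gamma_j$ acts
on $x_i$ and $x_j$ by roots of unity. Any other index $k$ lies in a cycle
$C\in F$ with $C\subset\{i,j,k\}$. On $z_C$, the element $\gamma_i\gamma_j$ acts
as $g$ does, that is, by a root of unity. Hence $\gamma_i\gamma_j$ has finite
order, and $\ell_i+\ell_j=0$.

Next, let $\pi(k)\ne k$. If the cycle of $k$ is in $F$, there are complementary
pairs $\{j,k\}$ and $\{j,\pi(k)\}$, so $\ell_k=\ell_{\pi(k)}$. Otherwise $F$ has
type 2. Then invariance of $R$ gives $\gamma_k^2=\gamma_{\pi(k)}^2$, with the same
conclusion. Thus $\overline g=1$.

The roots of unity form a divisible group, so they have a complement $P$ in
$\CC^\times$, and $P$ is uniquely divisible. Let $\rho\colon\CC^\times\to P$ be
the projection. Then
\begin{equation}\label{eq:f}
f=(\rho\circ R)^{-1/2}
\end{equation}
is a $W$-invariant bicharacter of $L$, and $q^f_{ij}=q_{ij}/\rho(q_{ij})$ is a
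root of unity. Theorem~\ref{th:morita} applied to $\cH^f$ gives $(ii)$.

Conversely, let $\cH'$ be a twist by any cocycle $\mu$. Suppose that
$\kappa_g(x_i,x_j)\ne0$, and let $a$, $b$ be the degrees of $x_i$, $x_j$. Comparing
homogeneous components in the defining relation gives $ab=ba=\deg g$, an element
of finite order. On the Abelian group generated by $a$ and $b$, the ratio
$\mu(u,v)/\mu(v,u)$ is an alternating bicharacter. Its value at $(a,b)$ equals its
value at $(a,ab)$, which is a root of unity $\zeta$. So $\gr\cH'$ contains the
quantum plane with parameter $\zeta q_{ij}$. If $(ii)$ holds, this plane satisfies
a polynomial identity, since $S(U)\rtimes\CC_\beta W'$ does. This forces
$\zeta q_{ij}$ to be a root of unity.
\end{proof}

\subsection{The structure of braided Cherednik algebras}

Let $\cH$ be given by \eqref{eq:cher}.

\begin{definition}
A \emph{splitting} for $\cH$ is a decomposition $V=V^1\oplus\dots\oplus V^l$ into
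$\Gamma$-graded subspaces which are permuted by $W$, and each of which is
preserved by $\Theta$ and by all quasi-reflections in $W$.
\end{definition}

Given a splitting, let $W$ act on $L=\ZZ^l$ by permutations, and put
$\deg V^k=e_k$, $\deg(V^k)^*=-e_k$. By \eqref{eq:cher}, this grades $\cH$ as in
\ref{ss:twist}.

The \emph{canonical splitting} puts $x_i$ and $x_j$ in the same summand exactly
when $\gamma_i\gamma_j^{-1}\in K$. These summands are permuted by $W$ because $K$
is normal in $W$, and they are preserved by $\Theta$. They are preserved by
quasi-reflections because a mystic reflection $\sigma_{ij}^{(\varepsilon)}$ has
square $\gamma_i\gamma_j^{-1}$.

\begin{proof}[Proof of Theorem~\ref{th:main}$(b)$, $(c)$]
We use the canonical splitting.

$(b)$ As $K$ is finite, the class of $\gamma_i$ modulo torsion depends only on the
summand containing $x_i$. So \eqref{eq:f} pulls back to a $W$-invariant
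bicharacter $f$ of $\ZZ^l$. All $q^f_{ij}$ are roots of unity, and
Theorem~\ref{th:morita}$(b)$ applies to $\cH^f$.

$(c)$ By minimality and \eqref{eq:cher}, $W$ is generated by quasi-reflections and
elements of $K$. So it preserves each $V^k$, and every bicharacter of $\ZZ^l$ is
invariant.

Let $\Lambda\subset\ZZ^n$ be the lattice of those $a$ for which $K$ fixes $x^a$;
it has finite index. Let $\varphi\colon\ZZ^n\to\ZZ^l$ be the map
$a\mapsto\deg x^a$, and put $Q(a,b)=\prod q_{ij}^{a_ib_j}$. If $\varphi(a)=0$,
then $\gamma^a\in K$, and so $Q(a,b)=1$ for all $b\in\Lambda$. Hence the
restriction of $Q$ to $\Lambda$ descends to a homomorphism
$\bigwedge^2\varphi(\Lambda)\to\CC^\times$. As $\CC^\times$ is divisible, this
extends to an alternating bicharacter $Q'$ of $\ZZ^l$.

Define $f(e_k,e_{k'})$ to be $Q'(e_k,e_{k'})^{-1}$ for $k<k'$, and $1$ otherwise.
Then $\prod(q^f_{ij})^{a_ib_j}=1$ for all $a,b\in\Lambda$. It follows that all
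$q^f_{ij}$ are roots of unity and that $S_{\qq^f}(V)^K$ is commutative. So is its
subalgebra $S_{\qq^f}(V)^W$. By Theorem~\ref{th:morita} and
Remark~\ref{rem:grading}, $\cH^f$ is isomorphic, as a $\ZZ^l$-graded algebra, to a
rational Cherednik algebra of a group of order $|W|$. Now twist back by $f^{-1}$.
\end{proof}

\subsection{Negative braided Cherednik algebras}

Here the isomorphism can be written down. On group algebras it is a variant of the
isomorphism $\CC W(m,p,n)\cong\CC G(m,p,n)$ found in \cite{BB2}.

\begin{proof}[Proof of Theorem~\ref{th:neg}]
Let $T$ be the common diagonal subgroup of $W=W(m,p,n)$ and $G(m,p,n)$. Write
$\ii=\sqrt{-1}$, $t_k=t_k^{(-1)}$, $\sigma_k=\sigma_{k,k+1}^{(1)}$ and
$\tau_k=\sigma_k^2=t_kt_{k+1}$. Define
$$
u_k=\ii^k\,t_1t_2\cdots t_{2\lfloor k/2\rfloor},\qquad
v_k=\tfrac{1+\ii}2+\tfrac{1-\ii}2\,\tau_k ,
$$
$$
X_k=x_ku_k,\qquad Y_k=u_k^{-1}y_k,\qquad S_k=v_k\sigma_k .
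$$
The product in $u_k$ has an even number of factors, so $u_k\in\CC T$ whatever the
parity of $m/p$.

For $j<k$, the element $u_k$ anticommutes with $x_j$ and $y_j$, while $u_j$
commutes with $x_k$ and $y_k$. Therefore
\begin{equation}\label{eq:XY}
[X_i,X_j]=[Y_i,Y_j]=0,\qquad
[Y_j,X_i]=u_j^{-1}(y_jx_i-q_{ij}x_iy_j)\,u_i\in\CC W .
\end{equation}

For $j\ne k,k+1$, the element $\sigma_k$ commutes with $u_j$, so $S_k$ commutes
with $X_j$ and $Y_j$. For either parity of $k$ we have
$\sigma_ku_k\sigma_k^{-1}=-\ii u_{k+1}\tau_k$. Moreover, $v_k^2=\tau_k$, and
$v_kzv_k^{-1}=\ii z\tau_k$ whenever $z$ anticommutes with $\tau_k$. These
identities give
$$
S_k^2=1,\qquad S_kX_kS_k=X_{k+1},\qquad S_kY_kS_k=Y_{k+1}.
$$
Let $G'$ be the group generated by $T$ and the $S_k$. It acts on the span of the
$X_k$ with image $G(m,p,n)$, and dually on the span of the $Y_k$.

The algebra $\CC W$ is graded by the symmetric group $W/T$, and $S_k$ has degree
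$(k,k+1)$. So an element of $G'$ which acts trivially lies in $\CC T$. It then
commutes with all $x_k$, hence is a scalar. Its augmentation is $1$, so it equals
$1$. Thus $G'\cong G(m,p,n)$. The group $G'$ spans $\CC W$ and has order $|W|$, so
it is a basis of $\CC W$. Since the $u_k$ are units of $\CC T$, the elements
$X^agY^b$, $g\in G'$, form a basis of $\cH$. With \eqref{eq:XY}, this proves the
first assertion.

It remains to find the parameters. Let $s_{ij}^{(\varepsilon)}\in G'$ be the
reflection with $X_i\mapsto\varepsilon X_j$, $X_j\mapsto\varepsilon^{-1}X_i$. Then
$s_{12}^{(\varepsilon)}=v_1\sigma_{12}^{(\varepsilon)}$. Summing over
$\varepsilon^m=1$ and using
$\tau_1\sigma_{12}^{(\varepsilon)}=\sigma_{12}^{(-\varepsilon)}$, we find
$$
\sum_\varepsilon s_{12}^{(\varepsilon)}=\sum_\varepsilon\sigma_{12}^{(\varepsilon)},
\qquad
\sum_\varepsilon\varepsilon s_{12}^{(\varepsilon)}
=\ii\sum_\varepsilon\varepsilon\sigma_{12}^{(\varepsilon)} .
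$$
The sums $\sum_\varepsilon\sigma_{ij}^{(\varepsilon)}$ commute with $T$, so
conjugation by $S_k$ permutes them as $\sigma_k$ does. The first identity
therefore holds for all pairs $i\ne j$. Now \eqref{eq:cher} and \eqref{eq:XY},
with $u_1=\ii$ and $u_2=-\tau_1$, give
$$
[Y_i,X_i]=\Theta+c_1\sum_{j\ne i,\ \varepsilon}s_{ij}^{(\varepsilon)}
+\sum_{\eta\ne1}c_\eta(1-\eta)\,t_i^{(\eta)},
\qquad
[Y_2,X_1]=-c_1\sum_\varepsilon\varepsilon s_{12}^{(\varepsilon)} .
$$
These relations and their conjugates under $G'$ are \eqref{eq:cher} for
$G(m,p,n)$.
\end{proof}

\begin{remark}
Relation \eqref{eq:cher} gives
$y_jx_i+x_iy_j=-c_1\sum_\varepsilon\varepsilon\sigma_{ij}^{(\varepsilon)}$ for
$i\ne j$. This corrects a sign in \cite[Definition 3.5]{BB}. The parameter
attached there to $t_i^{(\eta)}$ is our $(1-\eta)c_\eta$.
\end{remark}

\section{The category $\cO$}

Let $\cH$ be given by \eqref{eq:cher} with $\Theta$ invertible. Fix a splitting
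and a homogeneous basis such that $V^k$ is spanned by $\{x_i\mid i\in I_k\}$. We
show that the modules in $\cO$ are canonically graded, so that they can be twisted
along with $\cH$.

\subsection{Euler elements}

The following elements generalise the Euler element of a rational Cherednik
algebra, for which see \cite{GGOR}.

\begin{lemma}\label{lem:euler}
There are $h_1,\dots,h_l\in\CC W+\cH V^*$ of trivial degree such that
$$
h_ku=u\,(h_{\overline w^{-1}(k)}+a_k)\qquad
\text{for all $u\in\cH$ of degree $(a,\overline w)$.}
$$
In particular, the $h_k$ commute.
\end{lemma}
\begin{proof}
Put $\Phi_{ij}=\langle\Theta^{-1}x_j,y_i\rangle\,\gamma_i^{-1}\gamma_j$. This lies
in $\CC K$ because $\Theta^{-1}$ preserves the canonical splitting. A
quasi-reflection $s$ commutes with $\Theta$ and has simple spectrum on $(1-s)V$.
So $\Theta^{-1}$ acts on $(1-s)V$ as $a_s+b_ss$, where we take $b_s=0$ if $s$ is a
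reflection. Put $\hat s=a_ss+b_ss^{-1}\in\CC W$ and
$$
h_k=\sum_{i,j\in I_k}x_i\Phi_{ij}y_j+\sum_{s\colon(1-s)V\subset V^k}c_s\hat s .
$$
This is independent of the homogeneous basis of $V^k$, so
$wh_kw^{-1}=h_{\overline w(k)}$. It remains to check that $[h_k,x_t]=x_t$ and
$[h_k,y_t]=-y_t$ for $t\in I_k$, and that both commutators vanish for other $t$.

Write $\kappa(y_j,x_i)$ for the right side of \eqref{eq:cher}. The defining
relations give
$$
[x_i\Phi_{ij}y_j,\,x_t]=x_i\Phi_{ij}\,\kappa(y_j,x_t),\qquad
[x_i\Phi_{ij}y_j,\,y_t]=-\kappa(y_t,x_i)\,\Phi_{ij}y_j .
$$
Sum over $i,j\in I_k$. The terms containing $\Theta$ give $x_t$ and $-y_t$ if
$t\in I_k$, and zero otherwise.

A quasi-reflection $s$ contributes only if $(1-s)V\subset V^k$. To find its
contribution, use a basis adapted to $s$. If $x_i$ or $x_j$ lies in $(1-s)V$, then
$\Phi_{ij}=a_s\delta_{ij}+b_s\langle s(x_j),y_i\rangle s^2$. For mystic $s$ we
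have $s^3=s^{-1}$, and $s(1-s)=1-s^{-1}$ as operators on $V$. Using
$[x,g]=((1-g)x)\,g$ and $[g,y]=g\,((1-g^{-1})y)$ for $g=s^{\pm1}$, we obtain
$$
\sum_{i,j}x_i\Phi_{ij}\langle(1-s)x_t,y_j\rangle s=[x_t,\hat s],\qquad
\sum_{i,j}\langle(1-s)x_i,y_t\rangle s\,\Phi_{ij}y_j=[\hat s,y_t].
$$
These contributions cancel those of the term $c_s\hat s$ in $h_k$.
\end{proof}

\subsection{Invariance under twists}

\begin{proposition}\label{prop:O}
For any $W$-invariant bicharacter $f$ of $\ZZ^l$, there is an equivalence between
the categories $\cO$ of $\cH$ and of $\cH^f$ which preserves the underlying
$W$-modules.
\end{proposition}
\begin{proof}
A module $M$ in $\cO$ has a finite filtration in which each quotient is generated
by a finite-dimensional $W$-stable subspace $M_0$ killed by $V^*$. By
Lemma~\ref{lem:euler}, the $h_k$ preserve the finite-dimensional subspaces
$S^j_\qq(V)M_0$ of that quotient. So they act locally finitely on $M$, and
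$M=\bigoplus_{\lambda\in\CC^l}M_\lambda$ is the sum of their generalised
eigenspaces. An element $u$ of degree $(a,\overline w)$ maps $M_\lambda$ into
$M_{a+\overline w\lambda}$.

Extend $f$ to $\CC^l$ by
$$
f(\lambda,\nu)=\exp\sum_{k,k'}\lambda_k\nu_{k'}\operatorname{Log}f(e_k,e_{k'}),
$$
using the principal value of the logarithm. This bicharacter is still
$W$-invariant. So the rule $u*v=f(a,\overline w\lambda)\,uv$, for
$v\in M_\lambda$, makes $M$ an $\cH^f$-module. It lies in $\cO$, and the
construction is functorial because morphisms preserve the spaces $M_\lambda$.

The $h_k$ have trivial degree, so they act on $M$ as before, and they have the
properties in Lemma~\ref{lem:euler} for $\cH^f$ as well. The same construction
with $f^{-1}$ is therefore an inverse functor.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:O}]
The ordinary Cherednik algebra in question is $M_r(\cH^f)$, for a bicharacter $f$
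attached to the canonical splitting. Under this identification,
$U^*\cdot\CC_\beta W'=M_r(V^*\cdot\CC W)$. So the Morita equivalence
$M\mapsto\CC^r\otimes M$ matches the two categories $\cO$. Now apply
Proposition~\ref{prop:O}.
\end{proof}

A braided tensor product in the sense of \cite[Theorem 0.7]{BB} depends on
parameters $r_{kl}\in\CC^\times$, one for each pair of factors. The introduction of
\cite{BB} suggests that varying them should produce new submodules of Verma
modules. This does not happen when $\Theta$ is invertible.

\begin{corollary}
Let $\cH$ be a braided tensor product of rational and negative braided Cherednik
algebras with $\Theta=\id$. For all values of the $r_{kl}$, its category $\cO$ is
equivalent to that of the ordinary tensor product, in which each negative factor
is replaced as in Theorem~\ref{th:neg}. It has a non-zero finite-dimensional
object if and only if the category $\cO$ of each of these rational Cherednik
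algebras has one.
\end{corollary}
\begin{proof}
The factors define a splitting, and $\cH$ is the twist of their ordinary tensor
product by the bicharacter with $f(e_k,e_{k'})=r_{kk'}$ for $k<k'$ and $1$
otherwise. Apply Proposition~\ref{prop:O} and Theorem~\ref{th:neg}. The last
assertion follows by restricting modules to the factors and by taking tensor
products of modules.
\end{proof}

\begin{thebibliography}{GGOR}

\bibitem[BB]{BB} Y.~Bazlov, A.~Berenstein, \emph{Noncommutative Dunkl operators
and braided Cherednik algebras}, Selecta Math. (N.S.) \textbf{14} (2009).
Statement numbers refer to arXiv:0806.0867.

\bibitem[BB2]{BB2} Y.~Bazlov, A.~Berenstein, \emph{Mystic reflection groups},
SIGMA \textbf{10} (2014).

\bibitem[BBJM]{BBJM} Y.~Bazlov, A.~Berenstein, E.~Jones-Healey, A.~McGaw,
\emph{Twists of rational Cherednik algebras}, arXiv:2205.11971.

\bibitem[BJ]{BJ} Y.~Bazlov, E.~Jones-Healey, \emph{Twists of representations of
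complex reflection groups and rational Cherednik algebras}, arXiv:2501.06673.

\bibitem[D]{D} V.~G.~Drinfeld, \emph{Degenerate affine Hecke algebras and
Yangians}, Funct. Anal. Appl. \textbf{20} (1986).

\bibitem[EG]{EG} P.~Etingof, V.~Ginzburg, \emph{Symplectic reflection algebras,
Calogero--Moser space, and deformed Harish-Chandra homomorphism}, Invent. Math.
\textbf{147} (2002).

\bibitem[EO]{EO} P.~Etingof, A.~Oblomkov, \emph{Quantization, orbifold
cohomology, and Cherednik algebras}, arXiv:math/0311005.

\bibitem[GGOR]{GGOR} V.~Ginzburg, N.~Guay, E.~Opdam, R.~Rouquier, \emph{On the
category $\cO$ for rational Cherednik algebras}, Invent. Math. \textbf{154}
(2003).

\bibitem[KW]{KW} T.~Khongsap, W.~Wang, \emph{Hecke--Clifford algebras and spin
Hecke algebras I: the classical affine type}, Transform. Groups \textbf{13}
(2008).

\bibitem[KKZ]{KKZ} E.~Kirkman, J.~Kuzmanovich, J.~J.~Zhang,
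\emph{Shephard--Todd--Chevalley theorem for skew polynomial rings}, Algebr.
Represent. Theory \textbf{13} (2010); arXiv:0806.3210.

\bibitem[LS]{LS} V.~Levandovskyy, A.~V.~Shepler, \emph{Quantum Drinfeld Hecke
algebras}, Canad. J. Math. \textbf{66} (2014); arXiv:1111.4975.

\bibitem[NSW]{NSW} D.~Naidu, P.~Shroff, S.~Witherspoon, \emph{Hochschild
cohomology of group extensions of quantum symmetric algebras}, Proc. Amer. Math.
Soc. \textbf{139} (2011); arXiv:0911.3696.

\bibitem[NW]{NW} D.~Naidu, S.~Witherspoon, \emph{Hochschild cohomology and
quantum Drinfeld Hecke algebras}, Selecta Math. (N.S.) \textbf{22} (2016);
arXiv:1111.5243.

\bibitem[RS]{RS} A.~Ram, A.~V.~Shepler, \emph{Classification of graded Hecke
algebras for complex reflection groups}, Comment. Math. Helv. \textbf{78} (2003).

\bibitem[Sc]{Sc} M.~Scheunert, \emph{Generalized Lie algebras}, J. Math. Phys.
\textbf{20} (1979).

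\bibitem[SU]{SU} A.~V.~Shepler, C.~Uhl, \emph{Automorphisms of quantum polynomial
rings and Drinfeld Hecke algebras}, J. Noncommut. Geom. \textbf{18} (2024).

\bibitem[Wa]{Wa} M.~Wambst, \emph{Complexes de Koszul quantiques}, Ann. Inst.
Fourier \textbf{43} (1993).

\bibitem[Wi]{Wi} S.~Witherspoon, \emph{Twisted graded Hecke algebras},
J. Algebra \textbf{317} (2007).

\end{thebibliography}

\end{document}
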